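\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\def\F{\mathcal F}
\def\G{\mathcal G}
\def\Hc{\mathcal H}
\def\Pc{\mathcal P}
\def\Sc{\mathcal S}
\def\lc{\mathcal L}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\N{\mathbf N}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\dom{\preccurlyeq}

\begin{document}
\title{Isomorphisms and factors of non-standard filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vershik's criterion tells whether a dyadic filtration indexed by the
non-positive integers is isomorphic to the filtration of coin tossing. We extend
it to a necessary and sufficient condition for two arbitrary dyadic, or
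$(r_n)$-adic, filtrations to be isomorphic. It follows that standard factors
can always be cancelled from an independent product.

We then choose Tsirelson's bricks at random. This yields non-standard
filtrations whose immersed filtrations can all be listed: they correspond to
compact permutation groups. For example, there is a non-standard dyadic
filtration in which every immersed dyadic filtration is either of product type
or isomorphic to the whole. There are continuum many such prime filtrations, and
their independent products factor uniquely. There are also two non-isomorphic
dyadic filtrations, each of which is immersible into the other.
\end{abstract}

\noindent\textbf{keywords:} filtrations, standardness, isomorphism, immersion,
Tsirelson's bricks.

\section*{Introduction}

We consider filtrations $\F=(\F_n)_{n\le0}$ whose $\sigma$-fields are complete
and essentially separable. Let $r_n\in\{2,3,\dots,\infty\}$ for $n\le 0$. The
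filtration $\F$ is \emph{$(r_n)$-adic} when $\F_n=\F_{n-1}\vee\sigma(U_n)$ for
every $n$, where the \emph{innovation} $U_n$ is independent of $\F_{n-1}$ and
uniform on $r_n$ points, or on $[0,1]$ if $r_n=\infty$. It is \emph{dyadic} when
all the $r_n$ equal $2$.

The local structure of such a filtration is prescribed by $(r_n)$, but its
behaviour near $-\infty$ is not. A.~Vershik~\cite{V} showed that it need not be
of product type even if it is \emph{Kolmogorovian}, that is, has a trivial tail
$\sigma$-field. He also gave a criterion for being of product type. His work was
recast in probabilistic terms by M.~\'Emery and W.~Schachermayer~\cite{ES}, and
developed by S.~Laurent~\cite{La}.

The criterion recognises a single isomorphism class, and much less is known about
the others. They have mostly been distinguished by entropies (Vershik~\cite{V},
Stepin~\cite{St}, Heicklen, Hoffman and Rudolph~\cite{HHR}, Vershik and
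Gorbulsky~\cite{VG}). The isomorphism theorems that we know of come from Ornstein
theory and restricted orbit equivalence~\cite{He,KR}, and concern filtrations of
Bernoulli type. In his survey~\cite[section 1.4]{Vs}, Vershik asks what has to be
added to the local structure to obtain an isomorphism.

G.~Ceillier and C.~Leuridan~\cite{CL} approach the non-standard filtrations from
their boundary. They study filtrations \emph{at the threshold of standardness}:
these are not standard, but become so whenever infinitely many times are skipped.
Some of their examples are assembled from finite Markov ``bricks'', following an
idea of B.~Tsirelson. Skipping times is one way to make a filtration smaller. The
other is to pass to an immersed filtration, which is the analogue of a factor in
ergodic theory. This leads to two questions:
\begin{center}
when are two non-standard filtrations isomorphic?\\
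can a non-standard filtration be minimal for immersion?
\end{center}
We answer both. The second answer is a special case of a classification
theorem, whose proof relies on the first.

\subsection*{Main results and organization of the paper}

Section~\ref{criterion} proves the isomorphism criterion, and
section~\ref{bricks} applies it to random bricks. The terminology and the
classical results that we use are gathered in an annex.

Write $\F\otimes\G$ for the independent product of two filtrations, and $\Sc$ for
the filtration of independent uniform variables $(S_n)_{n\le0}$ on $[0,1]$. We say
that $\F$ and $\G$ are \emph{stably isomorphic} if
$\F\otimes\Sc\cong\G\otimes\Sc$. A \emph{variable of $\F$} is an
$\F_0$-measurable random variable with values in $[0,1]$. It is a
\emph{generator} of $\F$ if it generates $\F_0$.

\paragraph{An isomorphism criterion}
We use Vershik's towers of measures. Let $K_0=[0,1]$, with its usual metric
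$\rho_0$. Let $K_{n-1}$ be the compact space of probability measures on $K_n$,
with the Kantorovich metric $\rho_{n-1}$ built from $\rho_n$. For a variable $X$
of a filtration $\Hc$, set
$$\pi_0X=X,\qquad \pi_{n-1}X=\lc(\pi_nX\,|\,\Hc_{n-1})\in K_{n-1}.$$

\begin{defi}
Let $\F$ and $\G$ be immersed in $\Hc$. We say that $\F$ is \emph{dominated} by
$\G$, and write $\F\dom\G$, if for every variable $X$ of $\F$ and every
$\eps>0$ there are $n\le0$ and a $\G_n$-measurable $\xi$ with values in $K_n$
such that $\E\rho_n(\pi_nX,\xi)\le\eps$.
\end{defi}

A \emph{joining} of two filtrations is a filtration in which a copy of each of
them is immersed.

\begin{theo}\label{iso}
Let $\F$ and $\G$ be any filtrations.
\begin{enumerate}
\item $\F$ is immersible into $\G\otimes\Sc$ if and only if $\F\dom\G$ in some
joining.
\item $\F$ and $\G$ are stably isomorphic if and only if there is a joining in
which $\F\dom\G$ and $\G\dom\F$.
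\item If $\F$ and $\G$ are $(r_n)$-adic for the same sequence $(r_n)$, then the
first condition is equivalent to the immersibility of $\F$ into $\G$, and the
second one is equivalent to $\F\cong\G$.
\end{enumerate}
\end{theo}

Vershik's criterion is the case where $\G$ is trivial or of product type.
Conditional forms of it were used by Leuridan~\cite{Le} to find independent
complements of an immersed filtration. In theorem~\ref{iso}, neither filtration
has to contain the other, and neither has to be standard or of Bernoulli type.

\begin{coro}\label{cancel}
Let $\F$ and $\G$ be $(r_n)$-adic for the same sequence $(r_n)$. Then $\F\cong\G$
in each of the following cases.
\begin{enumerate}
\item $\F\otimes\Sc'\cong\G\otimes\Sc''$ for some standard filtrations $\Sc'$ and
$\Sc''$.
\item $\F$ and $\G$ are generated by processes $(Z_n)$ and $(Z'_n)$, both
Markovian in a common filtration, and $\Pr[Z_n\ne Z'_n]\to0$ as $n\to-\infty$.
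\end{enumerate}
\end{coro}

\paragraph{Random bricks and permutation groups}
Fix any sequence of integers $r_n\ge2$. A \emph{coloured set} is a finite or
countable set $I$ with a map $\chi:I\to\{0,1\}^{\N}$. All permutations and
injections of coloured sets are required to preserve the colours.

To each coloured set $I$ we attach a filtration $\Pc^I$, generated by a family of
finite Markov chains indexed by $I$ and by their innovations. When $I$ is one
point of colour $s$, we write $\Pc_s$. The construction has two versions, which
give the same $\Pc_s$.
\begin{itemize}
\item In the \emph{synchronous} version, all the chains are driven by the same
innovations, and $\Pc^I$ is $(r_n)$-adic.
\item In the \emph{independent} version, $\Pc^I=\bigotimes_{i\in I}\Pc_{\chi(i)}$.
\end{itemize}
The permutations of a coloured set $J$ act on $\Pc^J$ by automorphisms. Let
$\Gamma$ be a group of permutations of $J$ which is compact for pointwise
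convergence, that is, closed and with finite orbits. We denote by $\Pc^J/\Gamma$
the filtration of $\Gamma$-invariant events. It is immersed in $\Pc^J$, and it is
$(r_n)$-adic in the synchronous version.

\begin{theo}\label{galois}
In both versions, the filtrations $\Pc^I$ are Kolmogorovian and have the
following properties.
\begin{enumerate}
\item Every filtration immersed in $\Pc^I\otimes\Sc$ is stably isomorphic to
$\Pc^J/\Gamma$, for some $J\subset I$ and some compact group $\Gamma$ of
permutations of $J$.
\item $\Pc^J/\Gamma$ is immersible into $(\Pc^{J'}/\Gamma')\otimes\Sc$ if and only
if there is an injection $\iota:J\to J'$ with $\Gamma'$-invariant range such that
$\iota^{-1}\Gamma'\iota\subset\Gamma$. It is then immersible into
$\Pc^{J'}/\Gamma'$. In particular, $\Pc^J/\Gamma$ is standard only if $J$ is empty.
\item $\Pc^J/\Gamma$ and $\Pc^{J'}/\Gamma'$ are stably isomorphic if and only if
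there is a bijection $\iota:J\to J'$ such that $\iota^{-1}\Gamma'\iota=\Gamma$.
They are then isomorphic.
\end{enumerate}
In the synchronous version, the $(r_n)$-adic filtrations immersible into $\Pc^I$
are exactly the $\Pc^J/\Gamma$ with $J\subset I$, up to isomorphism.
\end{theo}

Questions about these filtrations thus become questions about permutation groups.
Here are some consequences.

\begin{theo}\label{applications}
The filtrations $\Pc_s$, for $s\in\{0,1\}^\N$, are $(r_n)$-adic, Kolmogorovian and
non-standard.
\begin{enumerate}
\item They are prime: a filtration immersed in $\Pc_s$ is standard or stably
isomorphic to $\Pc_s$. If it is $(r_n)$-adic, then it is of product type or
isomorphic to $\Pc_s$.
\item A filtration immersible into two different $\Pc_s$ is standard. Hence no
countable list of non-standard filtrations has a member immersible into each
non-standard $(r_n)$-adic filtration.
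\item At most countably many $\Pc_s$ are immersible into any given filtration.
\item A finite or countable independent product of filtrations $\Pc_s$ determines
its factors and their multiplicities.
\item There are two $(r_n)$-adic Kolmogorovian filtrations which are immersible
into each other but are not isomorphic, even stably.
\item If $r_{-j}\ge2^{3^jj!}$ for every $j\ge0$, the construction can be made so
that every $\Pc_s$ is also at the threshold of standardness.
\end{enumerate}
\end{theo}

Several ideas come from elsewhere. The proof of theorem~\ref{iso} follows the
existence and uniqueness scheme of Elliott's intertwining argument~\cite{El}, and
ends with a Baire category argument of the Burton--Rothstein kind (see~\cite{BKS}).
Lemma~\ref{inner} is essentially contained in the known proofs of Vershik's
criterion. The statement of theorem~\ref{galois} and the example in
theorem~\ref{applications}(5) are modelled on the theory of minimal self-joinings
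of Rudolph~\cite{Ru} and del Junco and Rudolph~\cite{JR}. The mechanism here is
different, since our filtrations have many self-joinings. What is rigid is the
metric on their state spaces, and this comes from concentration of measure. The
transversality of the bricks is the property used by Tsirelson and in~\cite{CL}.

\section{An isomorphism criterion}\label{criterion}

\subsection{Towers and domination}

If $\xi$ is $\Hc_m$-measurable with values in $K_m$, we define $\pi_n\xi$ for
$n\le m$ by the same recursion, starting from $\pi_m\xi=\xi$.

\begin{lemm}\label{towers}
Let $\xi$ and $\eta$ be $\Hc_m$-measurable with values in $K_m$.
\begin{enumerate}
\item If $\F$ is immersed in $\Hc$ and $\xi$ is $\F_m$-measurable, then
$\pi_n\xi$ is the same in $\F$ and in $\Hc$. Hence embeddings commute with $\pi_n$.
\item $\E\rho_n(\pi_n\xi,\pi_n\eta)$ is a non-decreasing function of $n\le m$.
\item If $X$ is a generator of $\F$, then $\pi_nX$ generates $\F_n$.
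\item If $g:K_m\to K_m$ is $L$-Lipschitz, there are $L$-Lipschitz maps
$g_n:K_n\to K_n$ such that $\pi_n(g(\xi))=g_n(\pi_n\xi)$. For any probability on
$K_m$, every Borel map from $K_m$ to itself is an $L^1$-limit of Lipschitz maps.
\end{enumerate}
\end{lemm}

\begin{proof}
The first point follows from the definition of immersion. The second holds because
the conditional law of $(\pi_n\xi,\pi_n\eta)$ given $\Hc_{n-1}$ is a coupling of
$\pi_{n-1}\xi$ and $\pi_{n-1}\eta$.

Assume that $\pi_nX$ generates $\F_n$. A bounded $\F_{n-1}$-measurable random
variable can be written $g(\pi_nX)$. It equals its conditional expectation
$\int g\,d(\pi_{n-1}X)$, which gives the third point by induction.

For the last point, set $g_m=g$ and let $g_{n-1}$ be the push-forward by $g_n$.
The set $K_m$ is convex and its metric comes from a norm. So one can approximate a
Borel map by a map with finitely many values, and then replace the indicator
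functions by a Lipschitz partition of unity.
\end{proof}

For two variables $X$ and $Y$ of $\Hc$, set
$$D(X,Y)=\lim_{n\to-\infty}\E\rho_n(\pi_nX,\pi_nY).$$
This is a pseudometric, and $D(X,Y)\le\E|X-Y|$. It can be computed in any immersed
filtration containing $X$ and $Y$. By the last point of the lemma, if $X$ and $Y$
have the same law, then
\begin{equation}\label{borel}
D(X,Y)=0\ \Longrightarrow\ D(g(X),g(Y))=0\quad\text{for every Borel }
g:[0,1]\to[0,1].
\end{equation}

\begin{lemm}\label{stabilise}
If $\F\dom\G$ in $\Hc$, then $\F\otimes\Sc\dom\G$ in $\Hc\otimes\Sc$. In
particular, $\G\otimes\Sc\dom\G$.
\end{lemm}

\begin{proof}
Let $X$ be a generator of $\F$ and $V$ a variable of $\F\otimes\Sc$. Up to an
error $\eps$ in $L^1$, we may assume that $V$ is a function of
$X,S_{m+1},\dots,S_0$. Then $\pi_mV$ is $\F_m$-measurable, hence a function of
$\pi_mX$. Choose an $L$-Lipschitz map $g$ with
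$\E\rho_m(\pi_mV,g(\pi_mX))\le\eps$, and a $\G_n$-measurable $\xi$ with
$L\,\E\rho_n(\pi_nX,\xi)\le\eps$. By the first two points of lemma~\ref{towers},
we may take $n\le m$. Then $\E\rho_n(\pi_nV,g_n(\xi))\le2\eps$.
\end{proof}

\subsection{Inner automorphisms}

Call an automorphism $u$ of $\F$ \emph{inner} if, for some $N$, it fixes every
$\F_N$-measurable random variable. Then $\pi_NuX=\pi_NX$, so $D(uX,X)=0$ for every
variable $X$ of $\F$.

\begin{lemm}\label{inner}
If $X$ and $Y$ are variables of an $(r_n)$-adic filtration $\F$, then $D(X,Y)$ is
the infimum of $\E|uX-Y|$ over the inner automorphisms $u$ of $\F$.
\end{lemm}

\begin{proof}
We have $D(X,Y)=D(uX,Y)\le\E|uX-Y|$. For the reverse inequality, let $\xi$ and
$\eta$ be $\F_n$-measurable with values in $K_n$. We claim that
\begin{equation}\label{step}
\inf_u\E\rho_n(u\xi,\eta)\le\E\rho_{n-1}(\pi_{n-1}\xi,\pi_{n-1}\eta),
\end{equation}
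where $u$ ranges over the automorphisms fixing $\F_{n-1}$ pointwise.

Both sides are continuous in $\xi$ and $\eta$ for the $L^1$ metric. We may
therefore assume that $\xi$ and $\eta$ depend only on a finite
$\F_{n-1}$-measurable partition and on the cell containing $U_n$, where the range
of $U_n$ is cut into $M$ cells of equal probability (points or intervals). On each
atom of the partition, $\pi_{n-1}\xi$ and $\pi_{n-1}\eta$ are averages of $M$ Dirac
masses. By Birkhoff's theorem, their distance is achieved by a permutation of the
cells. Applying these permutations to $U_n$ gives another innovation $U'_n$.
Substituting $U'_n$ for $U_n$, while keeping $\F_{n-1}$ and $U_{n+1},\dots,U_0$
fixed, defines an automorphism which proves~\eqref{step}.

Now choose $N$ such that $\E\rho_N(\pi_NX,\pi_NY)$ is close to $D(X,Y)$.
Apply~\eqref{step} successively for $n=N+1,\dots,0$, with $\eta=\pi_nY$ and
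$\xi=\pi_nX'$, where $X'$ is the image of $X$ under the automorphisms already
chosen.
\end{proof}

\subsection{Getting embeddings and isomorphisms}

\begin{prop}\label{embeddings}
Let $\F$ and $\G$ be $(r_n)$-adic filtrations immersed in $\Hc$, and let $X$ be a
generator of $\F$. Call $\mathcal Y$ the set of variables $Y$ of $\G$ such that
$D(X,Y)=0$.
\begin{enumerate}
\item For $Y\in\mathcal Y$, the map $\alpha_Y:g(X)\mapsto g(Y)$ is an embedding
of $\F$ into $\G$, and $D(\alpha_YV,V)=0$ for every variable $V$ of $\F$.
\item If $\F\dom\G$, then $\mathcal Y$ is not empty.
\item If also $\G\dom\F$, then $\alpha_Y$ is an isomorphism onto $\G$ for some
$Y\in\mathcal Y$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf First point.} The law of $\pi_nX$ is the barycentre of the law of
$\pi_{n-1}X$, and taking barycentres does not increase Kantorovich distances.
Hence the distance between the laws of $\pi_nX$ and $\pi_nY$ is at most
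$\E\rho_m(\pi_mX,\pi_mY)$ for every $m\le n$. So these laws are equal.

The processes $(\pi_nX)$ and $(\pi_nY)$ are Markovian in $\F$ and in $\G$, with
the same transitions: the law of the next state is the present state. They thus
have the same law. The first one generates $\F$, and the natural filtration of the
second one is immersed in $\G$. Hence $\alpha_Y$ is an embedding. The last
assertion is~\eqref{borel}.

{\bf Second point.} Fix $\eps>0$ and a $\G_n$-measurable $\xi$ with
$\E\rho_n(\pi_nX,\xi)\le\eps$. For a Borel function $f$ of the innovations
$U_{n+1},\dots,U_0$, the tower $\pi_nf(U_{n+1},\dots,U_0)$ is a deterministic point
$\kappa(f)$ of $K_n$. It depends only on $f$ and $(r_n)$. Call $C$ the set of
these points. Since $X$ is a function of an $\F_n$-measurable variable and of
$U_{n+1},\dots,U_0$, Fubini's theorem gives $\pi_nX\in C$ almost surely.

Choose a finite $\eps$-net $\kappa(f_1),\dots,\kappa(f_M)$ of $C$. Let $a$ be the
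first index of a point of the net nearest to $\xi$. Then $a$ is $\G_n$-measurable
and
$$\rho_n(\pi_nX,\kappa(f_a))\le2\rho_n(\pi_nX,\xi)+\eps.$$
If $U'_{n+1},\dots,U'_0$ are innovations of $\G$, the variable
$Y=f_a(U'_{n+1},\dots,U'_0)$ satisfies $\pi_nY=\kappa(f_a)$. Thus $D(X,Y)\le3\eps$.

We obtain in this way variables $Y_k$ of $\G$ with $D(X,Y_k)\le2^{-k}$. By
lemma~\ref{inner}, we can successively replace each $Y_{k+1}$ by its image under an
inner automorphism of $\G$, so that $\E|Y_{k+1}-Y_k|\le2^{1-k}$. This does not
change $D(X,Y_{k+1})$. The $L^1$-limit of $(Y_k)$ belongs to $\mathcal Y$.

{\bf Third point.} The set $\mathcal Y$ is non-empty and closed in $L^1$. Let $W$
be a generator of $\G$. For $\eps>0$, the set
$$O_\eps=\{Y\in\mathcal Y:\ \E|W-g(Y)|<\eps\text{ for some Lipschitz function }g\}$$
is open in $\mathcal Y$. We show that it is dense.

Fix $Y\in\mathcal Y$ and $\theta>0$, and set $\alpha=\alpha_Y$. Exchanging the
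roles of $\F$ and $\G$ gives an embedding $\beta$ of $\G$ into $\F$ with
$D(\beta V,V)=0$ for every variable $V$ of $\G$. Thus $D(X,\beta Y)=0$ and
$D(\alpha\beta W,W)=0$. By lemma~\ref{inner}, there is an inner automorphism $v$ of
$\F$ such that
$$\E|vX-\beta Y|<\theta,$$
and there are inner automorphisms $u$ of $\G$ for which $u\alpha\beta W$ is as
close to $W$ as we wish. Write $Y=g(W)$, so that
$u\alpha\beta Y=g(u\alpha\beta W)$. Since $u\alpha\beta W$ has the law of $W$,
approximating $g$ by Lipschitz functions shows that $u$ can be chosen with
$$\E|u\alpha\beta W-W|<\eps\quad\text{and}\quad\E|u\alpha\beta Y-Y|<\theta.$$
Set $Y'=u\alpha vX$. Then $D(X,Y')=0$ and $\E|Y'-Y|<2\theta$. As $vX$ is a
generator of $\F$, the variable $\beta W$ is a Borel function of $vX$. Hence
$u\alpha\beta W$ is a Borel function of $Y'$, and $Y'\in O_\eps$.

By Baire's theorem, some $Y$ belongs to every $O_{1/k}$. It is a generator of
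$\G$, so $\pi_nY=\alpha_Y\pi_nX$ generates $\G_n$ for every $n$.
\end{proof}

\subsection{Proof of theorem~\ref{iso} and corollary~\ref{cancel}}

If $\F$ is immersed in $\G\otimes\Sc$, then $\F\dom\G$ by lemma~\ref{stabilise}. If
$\F\otimes\Sc\cong\G\otimes\Sc$, identifying these two filtrations gives a joining
in which each of $\F$ and $\G$ dominates the other. The conditions are therefore
necessary in all three points.

Their sufficiency in the third point is proposition~\ref{embeddings}. In general,
if $\F\dom\G$ in $\Hc$, then $\F\otimes\Sc\dom\G\otimes\Sc$ in $\Hc\otimes\Sc$ by
lemma~\ref{stabilise}. Both products are $(r_n)$-adic with $r_n=\infty$ for every
$n$ (see the annex). Applying proposition~\ref{embeddings} to them gives the first
two points. \qed

\medskip
We turn to the corollary. A standard filtration $\Sc'$ is dominated by the trivial
filtration and dominates it, so $\Sc'\otimes\Sc\cong\Sc$. In the first case, $\F$
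and $\G$ are thus stably isomorphic, hence isomorphic.

In the second case, the common filtration is a joining. If $X$ is a function of
$Z_m,\dots,Z_0$, then $\pi_nX=\varphi_n(Z_n)$ for $n\le m$, and
$\E\rho_n(\pi_nX,\varphi_n(Z'_n))\le\Pr[Z_n\ne Z'_n]$. Such variables are dense, so
$\F\dom\G$. By symmetry, $\G\dom\F$. \qed

\section{Random bricks and permutation groups}\label{bricks}

From now on, the $r_n$ are finite.

\subsection{Choosing the bricks}

For $j\ge0$, set
$$R_j=2^{3^jj!},\qquad N_j=R_j^2,\qquad E_j=\{0,1\}^j\times\{1,\dots,N_j\}.$$
Thus $R_{j+1}=R_j^{3j+3}$ and $N_{j+1}=N_j^{3j+3}$. The first component of a point
of $E_j$ is called its colour. We write $s|j$ for the first $j$ digits of $s$.

Choose times $0=n_0>n_1>\cdots$ such that the set
$$\mathbb W_j=\prod_{n_{j+1}<n\le n_j}\{1,\dots,r_n\}$$
has at least $R_j$ elements. Under the hypothesis of theorem~\ref{applications}(6),
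take $n_j=-j$. Fix a map $h_j:\mathbb W_j\to\{1,\dots,R_j\}$ each of whose fibres
has proportion at most $2/R_j$.

The $j$-th brick is a table $f_j:E_{j+1}\times\{1,\dots,R_j\}\to E_j$. We choose
all the entries of all the tables independently. If $z$ has colour $s$, then
$f_j(z,a)$ is uniform among the $N_j$ points of colour $s|j$. Set
$$\Phi_j(z,w)=f_j(z,h_j(w)),\qquad S_j(z)=\{f_j(z,1),\dots,f_j(z,R_j)\},$$
and let $Q_j(z,\cdot)$ be the law of $\Phi_j(z,w)$ for a uniform $w\in\mathbb W_j$.

We also need to run $k$ chains at once. An \emph{array} is an element $w$ of
$\mathbb W_j^k$. It is uniform on $\mathbb W_j^k$ in the independent version, and
uniform on the diagonal in the synchronous version. For $z\in E_{j+1}^k$, write
$\Phi_j(z,w)=(\Phi_j(z_i,w_i))_{i\le k}$. Let $\Lambda$ be the set of
non-anticipative couplings of two arrays: at each time $n$, given the past of
both, the next column of each array has its prescribed law. For a cost function
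$c:E_j^k\times E_j^k\to[0,1]$ and $z,z'\in E_{j+1}^k$, define
$$T_jc(z,z')=\min_{\lambda\in\Lambda}\int c\big(\Phi_j(z,w),\Phi_j(z',w')\big)\,
\lambda(dw,dw').$$
The set $\Lambda$ depends neither on $c$ nor on the tables.

Call $(z,z')$ \emph{admissible} if $z$ has distinct entries and so has $z'$. Its
\emph{pattern} is $\{(i,i'):z_i=z'_{i'}\}$. Its \emph{type} consists of its pattern
and of the colours of its $2k$ entries.

\begin{lemm}\label{tables}
Almost surely, the following properties hold for all large $j$, in both versions.
\begin{itemize}
\item[(U)] For every $y\in E_j$, the average of $Q_j(z,y)$ over the points $z$ of
any given colour is at most $(1+2^{-j})/N_j$.
\item[(T)] If $z\ne z'$ in $E_{j+1}$, then $Q_j(z,S_j(z'))\le2^{1-j}$.
\item[(M)] If $z,z'\in E_{j+2}$ have the same colour, then $Q_{j+1}Q_j(z,\cdot)$
and $Q_{j+1}Q_j(z',\cdot)$ are within $2^{1-j}$ in total variation.
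\item[(C)] For every $k\le j$ and every cost $c$, there is a set
$B\subset E_{j+1}$ with $|B|\le2^{-j}N_{j+1}$ and the following property. The
values of $T_jc$ at two admissible pairs of the same type, with no entry in $B$,
differ by at most $2^{2-j}$.
\end{itemize}
\end{lemm}

Property (C) is the key to the section. It concerns all costs at once, and it
says that one brick erases everything about a cost except its dependence on the
type.

\begin{proof}
We show that the probabilities of failure are summable, and apply the
Borel--Cantelli lemma. Set $\eps=2^{-j}$, and note that
$\log|E_{j+2}|=O(j^2\log R_j)$.

The average in (U) involves $N_{j+1}$ independent terms in $[0,1]$, with mean at
most $1/N_j$. By the bounded differences inequality, (U) fails with probability at
most $2^{j+1}|E_j|\exp(-2\eps^2N_{j+1}/N_j^2)$.

Given the row of $z'$, the $R_j$ events $[f_j(z,a)\in S_j(z')]$ are independent and
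have probability at most $1/R_j$. For large $j$, more than $\eps R_j$ of them occur
with probability at most $\exp(-\eps^2R_j/2)$. There are at most $|E_{j+1}|^2$
pairs $(z,z')$, and each index $a$ has weight at most $2/R_j$. This gives (T).

Fix $f_j$, $z\in E_{j+2}$ and $A\subset E_j$. Then $Q_{j+1}Q_j(z,A)$ is a weighted
average of independent terms in $[0,1]$, with weights at most $2/R_{j+1}$. Its
mean depends on $z$ only through its colour. It deviates from this mean by more
than $\eps$ with probability at most $2\exp(-\eps^2R_{j+1})$. There are
$2^{|E_j|}|E_{j+2}|$ choices of $(A,z)$, which gives (M).

For (C), fix a version, an integer $k\le j$ and a cost $c$ whose values are
multiples of $\eps$. Let $(z,z')$ be admissible. The number $T_jc(z,z')$ depends on
at most $2kR_j$ entries of $f_j$, and its mean depends only on the type of
$(z,z')$. Changing one entry changes $\Phi_j(z,w)$ for a set of arrays of
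probability at most $2/R_j$, and the same holds for $z'$. Hence it changes
$T_jc(z,z')$ by at most $4/R_j$.

Call the pair \emph{bad} if $T_jc(z,z')$ is further than $\eps$ from its mean. By
the bounded differences inequality, this has probability at most
$2\exp(-\eps^2R_j/(16j))$. Pairs with disjoint sets of entries use different rows
of $f_j$, so they are bad independently. Let
$M=\lfloor\eps N_{j+1}/(2j)\rfloor$. For large $j$, the probability that there are
$M$ bad pairs with pairwise disjoint sets of entries is at most
$$\Big(2\,|E_{j+1}|^{2j}\exp\big(-\eps^2R_j/(16j)\big)\Big)^M\le e^{-M}
\le\exp(-N_j^{3j+2}).$$
The number of choices of the version, of $k$ and of $c$ is at most
$$2j\,(2^j+1)^{|E_j|^{2j}}\le\exp(N_j^{3j+1}).$$
So, outside an event of summable probability, no choice has $M$ such pairs. Take a
maximal family of bad pairs with disjoint sets of entries, and let $B$ be the set
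of all their entries. Then $|B|\le2jM\le\eps N_{j+1}$, and no admissible pair
avoiding $B$ is bad.

Finally, rounding an arbitrary cost down to a multiple of $\eps$ changes $T_jc$ by
at most $\eps$. This gives (C).
\end{proof}

We now fix tables satisfying lemma~\ref{tables}.

\subsection{Assembling the bricks}

Let $I$ be a coloured set. Each $i\in I$ has a sequence $(U^i_n)_{n\le0}$ of
independent innovations, $U^i_n$ being uniform on $\{1,\dots,r_n\}$. These
sequences are independent in the independent version. In the synchronous version
they all equal one sequence $U$, which we keep even when $I$ is empty. Set
$W^i_j=(U^i_n)_{n_{j+1}<n\le n_j}$.

For a given level $L$, take independent points $Z^i_L$ of $E_L$, uniform among
those of colour $\chi(i)|L$ and independent of the innovations. For $j<L$, put
\begin{equation}\label{chain}
Z^i_j=\Phi_j(Z^i_{j+1},W^i_j).
\end{equation}
Let $L\to\infty$ along a free ultrafilter, the same for all $I$. The
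finite-dimensional laws converge, since they live on finite sets. We get a
process, realised on its canonical space, which satisfies~\eqref{chain} for every
$j\ge0$. Define
$$\Pc^I_n=\sigma(\text{innovations up to time }n)\vee
\sigma(Z^i_j:\ i\in I,\ n_j\le n),\qquad\Hc^I=\Pc^I\otimes\Sc.$$

The innovations at time $n$ are independent of $\Pc^I_{n-1}$, and together with it
they generate $\Pc^I_n$. Hence every injection $I\to I'$ induces embeddings
$\Pc^I\to\Pc^{I'}$ and $\Hc^I\to\Hc^{I'}$. Permutations act by automorphisms. These
commute with conditional expectations, so $\Pc^J/\Gamma$ is immersed in $\Pc^J$.

In the synchronous version, a $\Pc^J_n$-measurable variable has a unique
expression $\sum_aV_a\mathbf 1_{[U_n=a]}$ with $\Pc^J_{n-1}$-measurable $V_a$. It
is $\Gamma$-invariant exactly when all the $V_a$ are. So $\Pc^J/\Gamma$ is
$(r_n)$-adic.

Properties (U) and (T) give, for large $j$, for $z\in E_j$ and for $i\ne i'$,
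\begin{equation}\label{spread}
\Pr[Z^i_j=z]\le\frac1{N_j}\prod_{l\ge j}(1+2^{-l})\le\frac3{N_j},\qquad
\Pr[Z^i_j=Z^{i'}_j]\le\sum_{l\ge j}2^{1-l}.
\end{equation}

Call a variable of $\Hc^I$ \emph{local} if, for some finite $I_0\subset I$ and some
$m$, it is a function of $(Z^i_m)_{i\in I_0}$, of the innovations of these chains
after time $n_m$, and of $(S_n)_{n>n_m}$. By~\eqref{chain}, local variables are
dense in $L^1$.

Let $X$ and $X'$ be local, with the same $I_0$ and $m$, and write
$Z_j=(Z^i_j)_{i\in I_0}$. For $j\ge m$, we have $\pi_{n_j}X=\varphi_j(Z_j)$ and
$\pi_{n_j}X'=\varphi'_j(Z_j)$, where $\varphi_j(z)$ and $\varphi'_j(z)$ are the
towers obtained by starting the chains from $z\in E_j^{I_0}$. The costs
$c_j(z,z')=\rho_{n_j}(\varphi_j(z),\varphi'_j(z'))$ satisfy
\begin{equation}\label{recursion}
c_{j+1}=T_jc_j.
\end{equation}
Indeed, the Kantorovich distance between two images of a law on a finite set is a
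minimum over the couplings of this law with itself. Using this at each time from
$n_j$ down to $n_{j+1}+1$ gives the minimum over $\Lambda$.

\subsection{Rigidity of the distances}

Let $\mathcal M$ be the set of partial injections from $I$ to $I$. We identify
them with their graphs, so that $\mathcal M$ is a compact subset of
$\{0,1\}^{I\times I}$.

For $p\in\mathcal M$, take two copies of $I$, and glue each point $i$ of the domain
of $p$ in the first copy to $p(i)$ in the second copy. Call $I_p$ the resulting
coloured set. Then $\Hc^{I_p}$ contains two immersed copies of $\Hc^I$, which we
mark with superscripts. For variables $X$ and $X'$ of $\Hc^I$, set
$$\delta(X,X';p)=D(X^{(1)},X'^{(2)}).$$
Clearly $\delta(X,X;\id_I)=0$ and $\delta(X,X';p)=\delta(X',X;p^{-1})$. Gluing
three copies of $I$ gives
\begin{equation}\label{triangle}
\delta(X,X'';qp)\le\delta(X,X';p)+\delta(X',X'';q).
\end{equation}
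For local variables, $\delta(X,X';p)$ depends only on $p\cap(I_0\times I_0)$.
Moreover, $\delta$ is $1$-Lipschitz in $X$ and in $X'$ for the $L^1$ norm. Hence
$\delta(X,X';\cdot)$ is always continuous on $\mathcal M$.

\begin{prop}\label{rigidity}
Let $\mathcal X$ be a finite set of variables of $\Hc^I$, and let $\eps>0$. For all
large $j$ there is an event $A$ of probability at least $1-\eps$ with the following
property. For all $\omega,\omega'\in A$, there is $p\in\mathcal M$ such that
$$\big|\rho_{n_j}\big(\pi_{n_j}X(\omega),\pi_{n_j}X'(\omega')\big)
-\delta(X,X';p)\big|\le\eps\qquad\text{for all }X,X'\in\mathcal X.$$
\end{prop}

\begin{proof}
First assume that the variables are local, with the same $I_0$ and $m$.
Apply (C) to the costs $c_{j-1}$ associated with the pairs in
$\mathcal X\times\mathcal X$, and call $B_j\subset E_j$ the union of the
exceptional sets. Let $A$ be the event that $Z_j$ has distinct entries, none of
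them in $B_j$. By~\eqref{spread}, $\Pr(A)\to1$ as $j\to\infty$.

Let $p$ be a partial injection of $I_0$. By~\eqref{spread} applied in $\Hc^{I_p}$,
with probability tending to one, the pair $(Z^{(1)}_j,Z^{(2)}_j)$ is admissible,
avoids $B_j$ and has pattern $p$. By~\eqref{recursion} and (C), the cost $c_j$
varies by $o(1)$ on the admissible pairs of that type which avoid $B_j$. Since
$$\E\,c_j(Z^{(1)}_j,Z^{(2)}_j)\to\delta(X,X';p),$$
we get $c_j=\delta(X,X';p)+o(1)$, uniformly on these pairs.

For large $j$, the distinct colours occurring in $I_0$ differ in their first $j$
digits. So for $\omega,\omega'\in A$, the pattern of $(Z_j(\omega),Z_j(\omega'))$
preserves the colours, and is one of the finitely many partial injections of $I_0$.
This proves the local case.

In general, approximate each $X\in\mathcal X$ by a local $\tilde X$ with
$\E|X-\tilde X|\le\theta^2$. This changes $\delta$ by at most $2\theta^2$. Remove
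from $A$ the events $[\rho_{n_j}(\pi_{n_j}X,\pi_{n_j}\tilde X)>\theta]$, each of
which has probability at most $\theta$, and take $\theta$ small.
\end{proof}

When $X'=0$, we have $\rho_n(\pi_nX,\pi_nX')=\E[X|\Hc^I_n]$ and
$\delta(X,X';p)=\E X$. Proposition~\ref{rigidity} thus shows that $\Hc^I$ is
Kolmogorovian.

\subsection{The group of an immersed filtration}

For a variable $X$ of $\Hc^I$, consider the closed set
$$\Sigma(X)=\{p\in\mathcal M:\ \delta(X,X;p)=0\}.$$
Let $\G$ be immersed in $\Hc^I$, with generator $X$. By~\eqref{borel},
$\Sigma(X)\subset\Sigma(Y)$ for every variable $Y$ of $\G$. So $\Sigma(X)$ does not
depend on the generator, and we denote it by $\Sigma(\G)$.

For $J\subset I$ and a compact group $\Gamma$ of permutations of $J$, let
$\Sigma(J,\Gamma)$ be the set of $p\in\mathcal M$ which extend some element of
$\Gamma$.

\begin{lemm}\label{group}
For every $\G$ immersed in $\Hc^I$, there are $J$ and $\Gamma$ such that
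$\Sigma(\G)=\Sigma(J,\Gamma)$.
\end{lemm}

\begin{proof}
Write $\Sigma=\Sigma(\G)=\Sigma(X)$. This set contains $\id_I$, and it is stable
under inverses and under composition.

It is also stable under extension. Indeed, let $q\in\Sigma$ and $q\subset p$. Glue
a second copy of $I$ to the first one along $p$, and a third copy to the first one
along $q$. The second and third copies are then glued along $qq^{-1}\in\Sigma$.
Hence $\delta(X,X;p)\le\delta(X,X;q)+\delta(X,X;qq^{-1})=0$.

The subsets $C$ of $I$ with $\id_C\in\Sigma$ form a closed family, stable under
finite intersections. So this family has a smallest member $J$.

Let $p\in\Sigma$ and $\gamma=p\,\id_J\in\Sigma$. Since $\gamma^{-1}\gamma\in\Sigma$,
the map $p$ is defined on the whole of $J$. Since
$\gamma\gamma^{-1}=\id_{p(J)}\in\Sigma$, we have $J\subset p(J)$. The same holds
for $p^{-1}$, so $p(J)=J$. Therefore
$\Gamma=\{p\in\Sigma:p\subset J\times J\}$ is a compact group of permutations of
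$J$, and every element of $\Sigma$ extends an element of $\Gamma$. The converse is
the stability under extension.
\end{proof}

\begin{lemm}\label{model}
$\Sigma(\Pc^J/\Gamma)=\Sigma((\Pc^J/\Gamma)\otimes\Sc)=\Sigma(J,\Gamma)$.
\end{lemm}

\begin{proof}
If $p$ extends an element of $\Gamma$, then $X^{(1)}=X^{(2)}$ for every variable
$X$ of $(\Pc^J/\Gamma)\otimes\Sc$. So $\Sigma(J,\Gamma)$ is contained in the two
other sets.

Assume that $p$ extends no element of $\Gamma$. It remains to find a variable $Y$
of $\Pc^J/\Gamma$ with $\delta(Y,Y;p)>0$. By compactness, there is a finite
$\Gamma$-invariant set $J_0\subset J$ such that $p$ extends no restriction
$\gamma|_{J_0}$. Let $k=|J_0|$. Choose $m$ so large that (T) holds from $m$ on and
$k^2\sum_{l\ge m}2^{1-l}\le1/2$.

Say that $z,z'\in E_j^{J_0}$ are \emph{linked} if, for some $\gamma\in\Gamma$, one
has $z'_{\gamma(i)}=z_i$ for every $i\in J_0$. Let $Y$ be an injective
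$[0,1]$-valued function of the $\Gamma$-orbit of $(Z^i_m)_{i\in J_0}$, and let
$c_j$ be the costs associated with the pair $(Y,Y)$. For some $\kappa>0$, we have
$c_m\ge\kappa$ on the unlinked pairs.

The image of an unlinked pair $(z,z')$ under $\Phi_j$ can be linked only if
$\Phi_j(z_i,w_i)=\Phi_j(z'_{i'},w'_{i'})$ for some $i,i'$ with $z_i\ne z'_{i'}$.
By (T), this has probability at most $k^22^{1-j}$ under any coupling.
Thus~\eqref{recursion} gives $c_j\ge\kappa/2$ on the unlinked pairs, for all
$j\ge m$. By~\eqref{spread}, the two copies of $(Z^i_j)_{i\in J_0}$ in $\Hc^{I_p}$
are unlinked with probability tending to one. Hence $\delta(Y,Y;p)\ge\kappa/2$.
\end{proof}

\begin{lemm}\label{order}
If $\F$ and $\G$ are immersed in $\Hc^I$ and $\Sigma(\G)\subset\Sigma(\F)$, then
$\F\dom\G$.
\end{lemm}

\begin{proof}
Let $X$ be a generator of $\G$, let $Y$ be a variable of $\F$, and fix $\eps>0$.
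Since $\Sigma(X)\subset\Sigma(Y)$, compactness gives $\theta\in\,]0,\eps[$ such that
$$\delta(X,X;p)\le\theta\ \Longrightarrow\ \delta(Y,Y;p)\le\eps.$$
Apply proposition~\ref{rigidity} to $\{X,Y\}$ with accuracy $\theta$, and write
$n=n_j$. If $\omega,\omega'\in A$ and $\pi_nX(\omega)=\pi_nX(\omega')$, then
$\rho_n(\pi_nY(\omega),\pi_nY(\omega'))\le2\eps$.

Let $\nu$ be the conditional law of $\pi_nY$ given $\G_n=\sigma(\pi_nX)$. Taking
$\omega$ and $\omega'$ conditionally independent over $\pi_nX$, we get
$\E\iint\rho_n\,d\nu\,d\nu\le4\eps$. Let $\xi$ be the first point of a fixed finite
$\eps$-net of $K_n$ which minimises $\int\rho_n(\xi,y)\,\nu(dy)$. Then $\xi$ is
$\G_n$-measurable and $\E\rho_n(\pi_nY,\xi)\le5\eps$.
\end{proof}

\subsection{Proof of theorem~\ref{galois}}

{\bf First point.} Let $\G$ be immersed in $\Hc^I$. By lemmas~\ref{group}
and~\ref{model}, $\Sigma(\G)=\Sigma(\Pc^J/\Gamma)$ for some $J$ and $\Gamma$. By
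lemma~\ref{order}, each of these two filtrations dominates the other. By
theorem~\ref{iso}, they are stably isomorphic. In the synchronous version, they are
isomorphic if $\G$ is $(r_n)$-adic. This also proves the last assertion of the
theorem.

{\bf Second point.} Given $\iota$, a $\Gamma$-invariant variable of $\Pc^J$,
transported to the coordinates $\iota(J)$, is $\Gamma'$-invariant. This embeds
$\Pc^J/\Gamma$ into $\Pc^{J'}/\Gamma'$.

Conversely, let $\alpha$ be an embedding of $\Pc^J/\Gamma$ into
$(\Pc^{J'}/\Gamma')\otimes\Sc$. We work in $\Hc^I$, where $I$ is the disjoint union
of $J$ and $J'$. Let $X$ be a generator of $\Pc^J/\Gamma$, and set $X'=\alpha X$.

The towers $\pi_nX$ and $\pi_nX'$ have the same law, so $\omega$ and $\omega'$ can
be coupled in such a way that $\pi_nX(\omega)=\pi_nX'(\omega')$. For $\eps<1/2$,
both lie in the event $A$ of proposition~\ref{rigidity} with positive probability.
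Hence $\delta(X,X';p)\le\eps$ for some $p$. By compactness, there is
$p\in\mathcal M$ with $\delta(X,X';p)=0$.

Every $\gamma'\in\Gamma'$ belongs to $\Sigma(X')$. So~\eqref{triangle} and
lemma~\ref{model} give
$$p^{-1}\gamma'p\in\Sigma(X)=\Sigma(J,\Gamma).$$
For $\gamma'=\id_{J'}$, this says that $p$ restricts to an injection
$\iota:J\to J'$. For a general $\gamma'$, it says that $\gamma'$ preserves
$\iota(J)$ and that $\iota^{-1}\gamma'\iota\in\Gamma$. The assertion on
standardness is the case $J'=\emptyset$.

{\bf Third point.} A bijection $\iota$ as in the statement clearly induces an
isomorphism. Conversely, let $\alpha$ be an isomorphism from
$(\Pc^J/\Gamma)\otimes\Sc$ onto $(\Pc^{J'}/\Gamma')\otimes\Sc$. Repeat the argument
above with a generator $X$ of the first filtration. Then $X'=\alpha X$ is a
generator of the second one, so the argument applies to $p$ and to $p^{-1}$. Hence
$p$ restricts to a bijection from $J$ onto $J'$ which conjugates the two groups.
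\qed

\subsection{Proof of theorem~\ref{applications}}

{\bf Primeness and factorisation.} A set with one point has two subsets and no
non-trivial permutation. Hence theorem~\ref{galois}, in the synchronous version,
gives the preliminary assertions and point 1. A non-standard filtration immersible
into $\Pc_s$ and $\Pc_{s'}$ is stably isomorphic to both, which forces $s=s'$. This
gives point 2, since there are uncountably many colours. Point 4 is the third point
of theorem~\ref{galois} in the independent version, with trivial groups.

{\bf Proof of point 3.} Let $X_s$ be a generator of $\Pc_s$. By lemma~\ref{model},
$d_s=\delta(X_s,X_s;\emptyset)>0$.

Let $s\ne s'$, and let $I$ consist of two points with these colours. No
$p\in\mathcal M$ sends one point to the other, so $d=\delta(X_s,X_{s'};p)$ does not
depend on $p$. By~\eqref{triangle}, $d\ge d_s/2$. By proposition~\ref{rigidity},
the Kantorovich distance between the laws of $\pi_{n_j}X_s$ and $\pi_{n_j}X_{s'}$
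tends to $d$.

Therefore, if $\alpha_s$ and $\alpha_{s'}$ embed $\Pc_s$ and $\Pc_{s'}$ into the
same filtration $\F$, then
$$\E|\alpha_sX_s-\alpha_{s'}X_{s'}|\ge D(\alpha_sX_s,\alpha_{s'}X_{s'})\ge d_s/2.$$
The variables $\alpha_sX_s$ are thus distinct, and form a discrete subset of the
separable space $L^1(\F_0)$. Such a set is countable.

{\bf Proof of point 5.} Use the synchronous version and a single colour. Let $J=\N$
with the trivial group $\Gamma$. Let $J'$ be $\N$ with two points added, and let
$\Gamma'$ be generated by their transposition. The inclusion $J\to J'$ satisfies
the condition in the second point of theorem~\ref{galois}, and so does any
bijection $J'\to J$. Hence $\Pc^J$ and $\Pc^{J'}/\Gamma'$ are immersible into each
other. They are not stably isomorphic, since only one of the two groups is trivial.

{\bf Proof of point 6.} Here $n_j=-j$. Extract from $\Pc_s$ a filtration $\G$ which
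skips infinitely many times. Let $X$ be a variable of $\G$ which is a function of
$Z_m$ and of later innovations. Such variables are dense among the variables of
$\G$.

There are arbitrarily large $j\ge m$ such that the time $-j$ is kept and the
preceding kept time $-j'$ satisfies $j'\ge j+2$. In $\G$, the tower of $X$ at time
$-j$ is a function $\varphi(Z_j)$. Its tower at time $-j'$ is the conditional law
of $\varphi(Z_j)$ given the past up to time $-j'$. By (M), this law is within
$2^{1-j}$ of a deterministic law in total variation, hence also in Kantorovich
distance. Thus $\G$ is dominated by the trivial filtration, and it is standard by
theorem~\ref{iso}. \qed

\section{Annex: definitions and classical facts}

More details on the notions below can be found in~\cite{ES}.

\subsection{Isomorphisms, immersions and standardness}

An \emph{isomorphism} from $\F$ onto $\G$ is a bijection from $L^0(\F_0)$ onto
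$L^0(\G_0)$ which preserves laws, commutes with Borel operations and sends
$L^0(\F_n)$ onto $L^0(\G_n)$ for every $n$.

A filtration $\F$ contained in $\Hc$ is \emph{immersed} in $\Hc$ if $\E[V|\Hc_n]$
is $\F_n$-measurable for every $n$ and every bounded $\F_0$-measurable $V$. It is
then immersed in every intermediate filtration. The natural filtration of a process
which is Markovian in $\Hc$ is immersed in $\Hc$.

An \emph{embedding} of $\F$ into $\G$ is an isomorphism from $\F$ onto a filtration
immersed in $\G$. When there is one, $\F$ is \emph{immersible} into $\G$.

A filtration is \emph{of product type} if it is generated by a sequence of
independent random variables. It is \emph{standard} if it is immersible into a
filtration of product type or, equivalently, into $\Sc$.

\subsection{Results used without proof}

\paragraph{Rokhlin's theorem on independent complements~\cite{Ro}}
Let $\mathcal B\subset\mathcal C$ be essentially separable $\sigma$-fields. Assume
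that some $\mathcal C$-measurable random variable is uniform on $[0,1]$ and
independent of $\mathcal B$. Then there is such a variable $U$ for which
$\mathcal C=\mathcal B\vee\sigma(U)$. In particular, $\F\otimes\Sc$ is always
$(r_n)$-adic with $r_n=\infty$ for every $n$.

\paragraph{Birkhoff's theorem}
Every doubly stochastic matrix is a convex combination of permutation matrices.

\paragraph{The bounded differences inequality~\cite{Mc}}
Let $V$ be a real function of finitely many independent random variables. Assume
that changing the $i$-th of them changes $V$ by at most $b_i$. Then, for $t>0$,
$$\Pr[V-\E V\ge t]\le\exp\Big(-2t^2\Big/\sum_ib_i^2\Big).$$

\end{document}
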